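\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\rrr}[1]{\vskip 0.2cm \noindent{\it #1} ---}

\begin{document}
\title{Violation of the Holographic Bound on the Casimir Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been conjectured that holography bounds the ratio of the Casimir amplitude $\kappa_1$ of a strip to the norm $C_D$ of the displacement operator. We show that the conjecture is false and that no other constant can replace the holographic one. In three-dimensional Chern-Simons-matter theory at large level $k$, we construct unitary conformal boundary conditions with a stable vacuum for which $\kappa_1/C_D$ grows linearly with $k$. In every dimension $d\ge3$, we also construct ghost-free holographic models in which the ratio is arbitrarily large. Finally, we prove that at leading order in weak coupling the three-dimensional holographic constant does give a sharp bound, once $C_D$ is replaced by the norm of the normal boundary condition.
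\end{abstract}

\maketitle

\rrr{Introduction} Boundaries change the ground state of a quantum field. The resulting Casimir energy \cite{Casimir} is one of the few sources of static negative energy, so one would like to know how negative it can be. Consider a $d$-dimensional boundary conformal field theory (BCFT) on a strip $0\le x\le L$, with the same boundary condition on both plates. The ground-state energy per unit area and the pressure are
\begin{equation}\label{kappa}
E=-\frac{\kappa_1}{L^{d-1}},\qquad
\langle T_{nn}\rangle=-\frac{(d-1)\kappa_1}{L^d}.
\end{equation}
The response of a single plate to deformations is measured by the displacement operator $D=T_{nn}|_{\partial M}$, with $\langle D(y)D(0)\rangle=C_D/|y|^{2d}$ in a half-space. Miao conjectured \cite{Miao1} that every three-dimensional BCFT obeys
\begin{equation}\label{conj}
-\frac{\kappa_1}{C_D}\ge-r_3,\qquad
r_3=\frac{\pi^{5/2}\,\Gamma(1/3)^3}{108\,\Gamma(5/6)^3}\approx2.17 ,
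\end{equation}
and proposed similar bounds for all $d$ \cite{Miao1,Miao2}. The constant comes from AdS/BCFT \cite{Takayanagi,FTT} at minimal brane tension.

The evidence has been substantial. The bound is a theorem for $d=2$. It holds for free fields, the Ising and $O(N)$ models, and several gravity theories \cite{Miao1,Miao2}. It is saturated by weakly coupled scalars with the normal (symmetry-breaking) boundary condition \cite{Miao3}. For that boundary condition $\kappa_1$ has long been known to diverge at weak coupling \cite{Krech,RG}, but $C_D$ diverges with it. Enhanced Casimir energies are also known for holographic interfaces \cite{MSV}.

The closest work to ours is by Ding, Liu and Miao \cite{DLM}, who added a scalar to the brane. They found that a massless scalar respects the bound and that a scalar with a positive quadratic potential has no source-free hair. For $m^2<0$ they found numerically a ratio of $2.24$ in $d=3$. As they stress, this does not contradict (\ref{conj}): their boundary carries a relevant deformation, so it is not conformal and $C_D$ is not defined.

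In this Letter we disprove the conjecture. Our main result is that $\mathcal N=2$ $U(1)_k$ Chern-Simons theory with $N$ chiral multiplets, for $N\ge2$ and $N\ne9$, has a conformal boundary condition with a stable vacuum for which
\begin{equation}\label{main}
\frac{\kappa_1}{C_D}=\frac{4\pi J(s_*)^3}{27N}\,k+O(k^0),\qquad k\to\infty .
\end{equation}
Here $s_*\in(0,1)$ is a fixed-point value of a boundary coupling, and
\begin{equation}\label{J}
J(s)=\int_0^s\frac{dt}{(1-t^2)^{2/3}} .
\end{equation}
Hence $-\kappa_1/C_D$ has no lower bound at all. We then show that the ratio is also unbounded among ghost-free holographic models, for every $d\ge3$. Lastly, we prove a sharp replacement for (\ref{conj}) at weak coupling. Table~\ref{tab1} compares the new examples with the old ones. The longer derivations are in the supplemental material.

\begin{table}[ht]
\caption{$-\kappa_1/C_D$ in three dimensions.}
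\label{tab1}
\begin{tabular}{|l|c|}
\hline
Dirac fermion \cite{Miao1} & $-1.42$\\
Free scalar \cite{Miao1} & $-1.89$\\
Ising \cite{Miao1} & $-2.12$\\
Minimal brane tension \cite{Miao1} & $-2.17$\\
Weakly coupled normal boundary \cite{Miao3} & $-2.17$\\ \hline
Chern-Simons-matter, $N=2$ & $-0.30\,k+O(1)$\\
Brane with scalar hair & unbounded below\\ \hline
\end{tabular}
\end{table}

\rrr{Counterexample} The idea is to use an attractive boundary interaction that is too weak to order a half-space but does order a strip. Then $C_D$ keeps its free-field size, while $\kappa_1$ acquires a large classical term.

Take $N$ complex scalars $\phi_i$ and $N$ Dirac fermions $\psi_i$ of unit charge. In signature $(-,+,+)$, the $\mathcal N=2$ Lagrangian is \cite{LLW,GY}
\begin{align}\label{Lag}
\mathcal L={}&\frac{k}{4\pi}\epsilon^{\mu\nu\lambda}A_\mu\partial_\nu A_\lambda
-|D\phi|^2-\bar\psi\gamma^\mu D_\mu\psi-g^2|\phi|^6\nonumber\\
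&-g|\phi|^2\bar\psi\psi-2g(\bar\psi^i\phi_i)(\bar\phi^j\psi_j),
\end{align}
where $g=2\pi/k>0$ and $k+N/2$ is an integer. Supersymmetry ties every coupling to the quantized level, so this is an exact unitary CFT \cite{GY}. It is weakly coupled for $k\gg N$.

We do not require the boundary to preserve supersymmetry. We add the boundary energy density
\begin{equation}\label{U}
U=-\tfrac12\,s\,g\,|\phi_1|^4
\end{equation}
and impose, with $n$ the inward normal and $\eta=\pm1$,
\begin{equation}\label{BC}
D_n\phi_1=-sg|\phi_1|^2\phi_1,\quad
\phi_{i\ge2}=0,\quad \gamma^n\psi_i=\eta\psi_i .
\end{equation}
The gauge field obeys the usual chiral condition $A_t=\pm A_y$, with the sign for which the edge mode has positive energy \cite{Wen}. This mode does not contribute to $T_{nn}$. The two plates are exchanged by a rotation through $\pi$, so they carry the same boundary condition. After rescaling the matter fields by $g^{-1/2}$, the whole action is proportional to $k$. At fixed $s$ and $N$, the loop expansion is therefore an expansion in $1/k$.

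We first find the values of $s$ for which the boundary is conformal. The quartic boundary coupling is familiar from tricritical scalar theory \cite{ED}. Here it is the only marginal coupling allowed by the symmetries. The only relevant one, $|\phi_1|^2$, is tuned to zero, as it is for the free Robin scalar. In the supplemental material we derive
\begin{equation}\label{beta}
\begin{split}
\beta_s&=\frac{b(s)}{k}+O(k^{-2}),\\
b(s)&=9-N-\eta(N+2)s-5s^2 .
\end{split}
\end{equation}
For $\eta=1$ and $2\le N\le8$, we have $b(0)>0>b(1)$. For $\eta=-1$ and $N\ge10$, we have $b(0)<0<b(1)$. In both cases $b$ has a simple zero $s_*\in(0,1)$, and in the second case this zero is infrared attractive. For example,
\begin{equation}\label{roots}
\begin{aligned}
s_*&=(\sqrt{39}-2)/5 &&(N=2,\ \eta=1),\\
s_*&=2/5 &&(N=15,\ \eta=-1).
\end{aligned}
\end{equation}
Since the zero is simple, $\beta_s=0$ can be solved to all orders in $1/k$, with $s=s_*+O(1/k)$. This BCFT is under control in the same sense as a Banks-Zaks fixed point \cite{BZ}.

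Next consider the half-space. Any field that decays at infinity obeys
\begin{align}\label{stab}
\frac g2|\phi(0)|^4&\le\int_0^\infty 2g|\phi|^3|D_x\phi|\,dx\nonumber\\
&\le\int_0^\infty\big(|D_x\phi|^2+g^2|\phi|^6\big)dx .
\end{align}
For $0<s<1$, the classical energy is thus at least $1-s$ times its positive bulk part. The vacuum $\phi=0$ is strictly stable, and there is no state of lower or equal energy to tunnel into. So $C_D$ is given by perturbation theory around free fields. A real Neumann or Dirichlet scalar contributes $1/(8\pi^2)$, and a Dirac fermion contributes $1/(4\pi^2)$ \cite{MO,Miao2}. This gives
\begin{equation}\label{CD}
C_D=\frac{N}{2\pi^2}+O(1/k).
\end{equation}

On a strip the field need not decay, and (\ref{stab}) does not apply. Take $\phi_1=\rho$ real and constant, with all other fields zero. The Gauss law holds, and the energy is $g^2\rho^6L-sg\rho^4$. At $\rho^2=2s/(3gL)$ it equals $-4s^3/(27gL^2)$, which is already negative and of order $k$.

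The supplemental material shows that the true classical minimum is found by replacing $s$ with $J(s)$. The condensate has $g\rho^2\sim1/L$, so the fluctuation operators around it are independent of $k$. Loop corrections are therefore $O(k^0)$, and
\begin{equation}\label{k1}
\kappa_1=\frac{2J(s_*)^3}{27\pi}\,k+O(k^0).
\end{equation}
Dividing by (\ref{CD}) gives (\ref{main}). For $N=2$, the binomial series for (\ref{J}) gives $J(s_*)\approx1.08$, which leads to the entry in Table~\ref{tab1}.

The same examples exclude a bound on $\kappa_1$ by any quantity that stays finite as $k\to\infty$. These include the stress-tensor coefficient $C_T$, the A-type boundary central charge and the thermal free-energy coefficient.

\rrr{Holographic models} One might hope that the bound survives for theories with a gravity dual, or for boundaries that need no tuning. We now give bottom-up models, for every $d\ge3$, that have both properties and violate it. We use Einstein gravity with a canonical scalar on the brane $Q$ \cite{Kanda},
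\begin{align}\label{grav}
I={}&\int d^{d+1}x\sqrt{|G|}\,\big[R+d(d-1)\big]\nonumber\\
&+2\int_Q d^dy\sqrt{|\gamma|}\,
\big[K-\tfrac12(\partial\varphi)^2-\mathcal V(\varphi)\big],
\end{align}
in units where $16\pi G_N$ and the AdS radius equal one. All our potentials satisfy $\mathcal V>-(d-1)$ and
\begin{equation}\label{Vsmall}
\mathcal V=\tfrac d2\,\varphi^2+O(\varphi^3).
\end{equation}
The half-space vacuum is the tensionless brane with $\varphi=0$. The scalar is dual to an irrelevant boundary operator of dimension $d$, and we never source it. Since $\varphi$ does not mix with the metric at quadratic order, $C_D$ has its zero-tension value whatever the higher terms in $\mathcal V$ are. For $d=3$ this value is $64/\pi^2$ \cite{Miao1}.

For the strip, we take the region between the AdS boundary and a brane in the soliton metric \cite{FTT}
\begin{equation}\label{soliton}
ds^2=\frac{dz^2/h+h\,dx^2-dt^2+d\vec y^{\,2}}{z^2},\quad h=1-z^d .
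\end{equation}
Such a state has energy density $-1$. The ground state can only have lower energy, so $\kappa_1\ge L^d$.

Let a dot denote the derivative with respect to proper length along the brane, and set $u=h\dot x/z$ and $w=\dot z/z$. Then $u^2+w^2=h$, and the Neumann condition on $Q$ reduces to
\begin{equation}\label{NBC}
\dot\varphi^2=z\frac{du}{dz},\qquad
\mathcal V=\tfrac12\dot\varphi^2-(d-1)u .
\end{equation}
Here $-u$ is the $g$-function of \cite{DLM}. We read (\ref{NBC}) backwards, choosing an increasing $u(z)$ and solving for $\mathcal V$. For $0<\epsilon\le1/8$ and $\zeta=z^d/\epsilon\in[0,1]$, take
\begin{equation}\label{profile}
u=u_m\Big[1-\frac{\epsilon(1-\zeta^2)^2}{\epsilon+\zeta^2}\Big],
\qquad u_m=\sqrt{1-\epsilon}.
\end{equation}
Then
\begin{equation}\label{w}
w^2=\epsilon(1-\zeta)+u_m^2-u^2,
\end{equation}
so the brane turns around at $\zeta=1$, and the tip $z=1$ of the soliton is cut away. The supplemental material shows that (\ref{profile}) defines a smooth potential of the form (\ref{Vsmall}), with $\varphi\propto z^d$ at both ends of the brane. The hair is therefore source-free, and both plates carry the undeformed conformal boundary condition. The no-hair theorem of \cite{DLM} does not apply, because $\mathcal V$ is not quadratic.

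For $\zeta\ge1/2$ we have $u_m-u\le9\epsilon/4$, which implies $u\ge1/2$ and $w^2\le5\epsilon$. Keeping only this range in the width $L=2\int u\,dz/(hw)$, we obtain
\begin{equation}\label{holo}
\kappa_1\ge L^d\ge\Big(\frac{1-2^{-1/d}}{\sqrt5}\Big)^d\epsilon^{1-d/2}.
\end{equation}
For every $d\ge3$ this diverges as $\epsilon\to0$, while $C_D$ stays fixed. There is no divergence for $d=2$, where the bound is a theorem.

The half-space vacuum of these models is perturbatively stable. We also show in the supplemental material that it admits no Coleman-De Luccia bounce \cite{CDL}. We have not proved a full positive-energy theorem for (\ref{grav}). The field-theory counterexample does not depend on these models.

\rrr{Corrected bound} The constant $r_3$ still has a meaning at weak coupling. Consider any weakly coupled three-dimensional CFT with scalar energy density $|D\phi|^2+V(\phi)$. We assume that $V$ is homogeneous of degree six with no flat direction, and we now define $g$ by
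\begin{equation}\label{gdef}
g^2=\min_{|\phi|=1}V>0 .
\end{equation}
Let the boundary condition be given by any boundary potential $U(\phi)$, with $U=+\infty$ describing Dirichlet components. We assume only that no half-space configuration has negative classical energy. We prove below that the classical Casimir amplitude then obeys $\kappa_1\le4J(1)^3/(27g)$.

The normal boundary condition along a direction that minimizes (\ref{gdef}) has $|\phi|^2\simeq1/(2gx)$. Its displacement norm at leading order is $C_D^{\rm nor}=2/(\pi g)$, by Eq.~(34) of \cite{Miao3} in our normalization. Since $J(1)=\sqrt\pi\,\Gamma(1/3)/[2\Gamma(5/6)]$, we have $2\pi J(1)^3/27=r_3$. Therefore, at leading order,
\begin{equation}\label{corrected}
-\frac{\kappa_1}{C_D^{\rm nor}}\ge-r_3
\end{equation}
for \emph{all} these boundary conditions. The constant cannot be improved. Indeed, our fixed points with $\eta=-1$ have $s_*\to1$ at large $N$, so they approach equality if we send $k\to\infty$ and then $N\to\infty$.

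Thus (\ref{conj}) fails through its denominator. The strip can condense into a state that resembles a different boundary condition, and $C_D$ does not detect this. A related idea, normalizing by the effective tension at the turning point of the brane, was suggested for non-conformal holographic boundaries in \cite{DLM}.

\rrr{General boundaries} Bounds for wedges and for general shapes were also proposed in \cite{Miao1,Miao2}. The general proposal contains the strip as a special case. The amplitude for a wedge of angle $\Omega$ behaves as $\kappa_1/\Omega^3$ when $\Omega\to0$ \cite{DC,Miao1}, so the wedge bound also reduces to the strip bound. Our examples therefore violate both proposals, the wedge bound at small enough angles.

\rrr{Discussions} We have shown that $\kappa_1/C_D$ is unbounded among unitary three-dimensional BCFTs, and among ghost-free holographic models in every $d\ge3$. In both cases a scalar condenses between two plates although it vanishes next to one. The field-theory result rests on a controlled expansion in $1/k$. We have not computed the $O(k^0)$ term in (\ref{main}), so we do not know the smallest level at which (\ref{conj}) fails.

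The bound (\ref{corrected}) is proved only at leading order in weak coupling. It suggests asking whether $\kappa_1\le r_3\sup C_D$ holds in general, with the supremum taken over all conformal boundary conditions of the given bulk theory. Our examples leave this question open.

\appendix

\section{Classical ground state of the strip}

Here we derive (\ref{k1}) and (\ref{corrected}) from one inequality. Let $V$ be as in (\ref{gdef}), and define
\begin{equation}
W(\phi)=\inf\int_0^\infty\big(|\chi'|^2+V(\chi)\big)dx ,
\end{equation}
where $\chi(0)=\phi$ and $\chi(\infty)=0$. The half-space is stable exactly when $U\ge-W$. Suppose that $U\ge-sW$ with $0\le s\le1$. We claim that every profile on the strip obeys
\begin{align}\label{lemma}
E&=\int_0^L\big(|\phi'|^2+V\big)dx+U(\phi(0))+U(\phi(L))\nonumber\\
&\ge-\frac{4J(s)^3}{27gL^2}.
\end{align}
This covers general configurations too. Time derivatives, $y$ derivatives and edge modes add nonnegative energy. Since $V$ and $W$ are gauge invariant, $A_x$ can be removed along each line across the strip.

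We need two properties of $W$. First, a radial path with $|\chi'|=\sqrt V$ gives $W\le|\phi|\sqrt V/2$. Write $W=gf^4/2$. Using $|\phi|\le(V/g^2)^{1/6}$, we get
\begin{equation}\label{p1}
V\ge g^2f^6 .
\end{equation}
Second, any segment can be attached to the start of a path at a cost $2\int\sqrt V|d\chi|$. Hence, along any profile,
\begin{equation}\label{p2}
|dW/dx|\le2\sqrt V\,|\phi'| .
\end{equation}

Let $f_0$ be the minimum of $f$ across the strip. If $f_0=0$, then (\ref{p2}) shows that the bulk energy is at least $W(\phi(0))+W(\phi(L))$, so $E\ge0$. Otherwise set $t=(1-f_0^6/f^6)^{1/2}$, so that $W=W_0(1-t^2)^{-2/3}$ with $W_0=gf_0^4/2$. By (\ref{p1}) and (\ref{p2}),
\begin{align}
|\phi'|^2+V-g^2f_0^6&\ge2|\phi'|\sqrt{V-g^2f_0^6}\nonumber\\
&\ge t\,|dW/dx| .
\end{align}
Integrate from the minimum to either plate, where $t=t_b$ and $W=W_b$, and add the boundary term. The result is at least
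\begin{align}
\int_{W_0}^{W_b}t\,dW-sW_b
&=\int_s^{t_b}(W_b-W)\,dt-W_0J(s)\nonumber\\
&\ge-W_0J(s).
\end{align}
The last step holds for either ordering of $s$ and $t_b$, because $W$ increases with $t$. Adding the two sides of the strip gives
\begin{equation}\label{Ef0}
E\ge g^2f_0^6L-gf_0^4J(s).
\end{equation}
The right side is smallest at $f_0^2=2J(s)/(3gL)$, which proves (\ref{lemma}). The case $s=1$ gives (\ref{corrected}).

For the theory (\ref{Lag}), the radial path and (\ref{stab}) show that $W=g|\phi|^4/2$. The potential (\ref{U}) is then $-sW$. Equality in (\ref{lemma}) is reached by the real profile $\phi_1=\rho(x)$ with
\begin{equation}\label{rho}
\begin{gathered}
\rho=\rho_0(1-t^2)^{-1/6},\qquad \rho_0^2=\frac{2J(s)}{3gL},\\
J(t)=J(s)\,|2x/L-1| .
\end{gathered}
\end{equation}
Indeed, it satisfies $\rho'^2=g^2(\rho^6-\rho_0^6)$ and has $t=s$ on both plates. So the classical amplitude is $4J(s)^3/(27g)$, which is the leading term of (\ref{k1}). As a check, the pressure $\rho'^2-g^2\rho^6=-g^2\rho_0^6$ gives the same value through (\ref{kappa}).

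\section{Boundary beta function}

We first list the possible boundary counterterms. They must be Lorentz scalars of dimension at most two, invariant under the $U(1)\times U(N-1)$ that preserves (\ref{BC}). All boundary fermions have the same chirality, so they form no scalar bilinear. The operators $\bar\phi^1D_n\phi_{i\ge2}$ are not invariant, and $\bar\phi^1D_n\phi_1$ reduces to $|\phi_1|^4$ by (\ref{BC}). The field strength $F_{ty}$ is proportional to the normal current, which vanishes. The edge current has no dimension-one partner of opposite spin. Apart from the identity, only $|\phi_1|^2$ and $|\phi_1|^4$ remain. The only dimension-one vector is the conserved edge current, so $\beta_s=0$ implies conformal invariance.

We extract $\beta_s$ from the logarithmic divergence of the one-loop energy around (\ref{rho}). This background is on shell, so redundant operators drop out. It satisfies
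\begin{equation}\label{onshell}
\rho''=3g^2\rho^5,\qquad \partial_n\rho|_{\partial M}=-sg\rho^3 .
\end{equation}
Each fluctuation gives a tower of two-dimensional fields. Their squared masses are the eigenvalues of an operator $H=-\partial_x^2+M^2(x)$. A real boson contributes the energy
\begin{equation}
-\frac1{8\pi}\int_{1/\Lambda^2}^\infty\frac{d\sigma}{\sigma^2}\,
{\rm Tr}\,e^{-\sigma H}.
\end{equation}
The logarithm comes from the term of order $\sigma$ in the trace, which is a pure boundary term \cite{BG,Vassilevich}. It equals $\sigma M^2/4$ at a Dirichlet end, and $-\sigma(M^2-2c^2)/4$ at a Robin end with $\partial_n\chi=c\chi$. Each plate therefore contributes $X\ln\Lambda/(16\pi)$, where
\begin{equation}\label{X}
X_{\rm Dirichlet}=-M^2,\qquad X_{\rm Robin}=M^2-2c^2 .
\end{equation}
Power divergences only shift the relevant couplings, which are tuned to zero.

Write $\phi_1=(\rho+\delta)e^{i\vartheta}$. The radial mode $\delta$ has $M^2=15g^2\rho^4$ and $c=-3sg\rho^2$. The $2(N-1)$ real components of $\phi_{i\ge2}$ are Dirichlet fields with $M^2=3g^2\rho^4$.

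The phase and the gauge field combine into $a=A-d\vartheta$, which obeys
\begin{equation}\label{aeq}
\epsilon^{\mu\nu\lambda}\partial_\nu a_\lambda=2g\rho^2a^\mu,
\qquad a_x|_{\partial M}=0 .
\end{equation}
The boundary condition is the imaginary part of the first equation in (\ref{BC}). The divergence of (\ref{aeq}) gives $\partial\cdot a=-2(\rho'/\rho)a_x$. The $x$ component of its curl gives $\Box a_x-\partial_x(\partial\cdot a)=4g^2\rho^4a_x$. Hence $\rho\,a_x$ is a Dirichlet field with
\begin{equation}\label{Mgauge}
M^2=4g^2\rho^4-\frac{\rho''}{\rho}+\frac{2\rho'^2}{\rho^2},
\end{equation}
which equals $(1+2s^2)g^2\rho^4$ on the plates.

The divergence and curl of the tangential part of $a$ are both fixed by $a_x$. The condition $A_t=\pm A_y$ then fixes the boundary value of $\vartheta$. Both steps are unique unless the two-dimensional momentum is null. All remaining modes, including the edge modes, are therefore massless for every $\rho$ and give no logarithm.

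The fermion masses are $m=3g\rho^2$ for $\psi_1$ and $m=g\rho^2$ for $\psi_{i\ge2}$. Let $\psi_\pm$ be the eigencomponents of $\gamma^x$. For $\eta=1$, the conditions (\ref{BC}) read $\psi_-(0)=\psi_+(L)=0$. The Dirac equation relates $(\partial_x+m)\psi_+$ to $\psi_-$. Thus $\psi_+$ has $M^2=m^2-m'$, a Robin end with $c=-m$ at $x=0$, and a Dirichlet end at $x=L$. Each eigenvalue gives a two-dimensional Dirac fermion, which counts as $-2$ real bosons. Reversing $\eta$ is equivalent to reversing $m$. By (\ref{X}), either plate contributes
\begin{equation}
X_{\rm fermion}=2(m^2+\eta\,\partial_nm).
\end{equation}

Using (\ref{onshell}), the contributions to $X/(g^2\rho^4)$ are
\begin{equation}\label{list}
\begin{array}{ll}
\delta: & 15-18s^2,\\
a: & -1-2s^2,\\
\psi_1: & 18-12\eta s,\\
\phi_{i\ge2}: & -6(N-1),\\
\psi_{i\ge2}: & (2-4\eta s)(N-1).
\end{array}
\end{equation}
They add up to $4b(s)$, with $b$ as in (\ref{beta}). The classical energy per plate varies with $s$ at the rate $-g\rho^4/2$. The total energy is independent of the cutoff if
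\begin{equation}
-\frac{g\rho^4}{2}\,\frac{ds}{d\ln\Lambda}+\frac{g^2\rho^4}{4\pi}\,b(s)=0 .
\end{equation}
This gives $\beta_s=gb(s)/(2\pi)=b(s)/k$.

Supersymmetry provides two checks, since the calculation did not impose it on the boundary. The first three lines of (\ref{list}) add up to $4(1-\eta s)(8+5\eta s)$. This vanishes at $s=\eta$, where $(\phi_1,\psi_1)$ obeys the $\mathcal N=(0,2)$ Neumann condition \cite{DGP}. Each further flavor contributes $-4(1+\eta s)$. This vanishes at $s=-\eta$, where that flavor obeys the $\mathcal N=(0,2)$ Dirichlet condition, which keeps the opposite fermion chirality.

\section{Hairy brane and its potential}

The Neumann condition that follows from (\ref{grav}) is
\begin{equation}\label{fullNBC}
K_{ij}-K\gamma_{ij}=\partial_i\varphi\,\partial_j\varphi
-\gamma_{ij}\big[\tfrac12(\partial\varphi)^2+\mathcal V\big].
\end{equation}
In the metric (\ref{soliton}), the brane has principal curvature $-u$ in its $d-1$ flat directions. By the Codazzi equation, the remaining principal curvature is $-u+z\,du/dz$. Substituting these into (\ref{fullNBC}) gives (\ref{NBC}). The scalar field equation follows by differentiating (\ref{NBC}).

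For the profile (\ref{profile}),
\begin{equation}
u_\zeta=\frac{2\epsilon u_m\,\zeta(1-\zeta^2)(1+2\epsilon+\zeta^2)}
{(\epsilon+\zeta^2)^2}.
\end{equation}
This is positive on $(0,1)$, with simple zeros at both ends. By (\ref{w}), $w^2$ is positive on $[0,1)$, with a simple zero at $\zeta=1$. Equation (\ref{NBC}) becomes
\begin{equation}\label{recon}
\varphi_\zeta=\sqrt{\frac{u_\zeta}{d\,\zeta w^2}},\qquad
\mathcal V=\frac d2\,\zeta u_\zeta-(d-1)u .
\end{equation}
The zeros cancel in $\varphi_\zeta$, which is analytic and positive on $[0,1]$. So $\varphi$ runs from $0$ to a finite value $\varphi_m$, and $\mathcal V$ is an analytic function of $\varphi$ on $[0,\varphi_m]$. Since $\dot\zeta^2=d^2\zeta^2w^2$ has a simple zero at $\zeta=1$, the solution continues smoothly by reflection. Near $\zeta=0$ we have $u\simeq A\zeta^2$ with $A>0$. Then $\varphi\simeq\sqrt{2A/d}\,\zeta$ and $\mathcal V\simeq A\zeta^2$. This proves (\ref{Vsmall}) and the falloff $\varphi\propto z^d$. A source would instead behave as $z^{-1}$.

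We now extend $\mathcal V$ to all $\varphi$ so that, for a suitable function $\theta(\varphi)$,
\begin{equation}\label{super}
\mathcal V>\tfrac12\theta'(\varphi)^2-(d-1)\cos\theta(\varphi)
\qquad(\varphi\ne0).
\end{equation}
This is a brane analogue of the superpotential condition of \cite{Boucher,Townsend}. Start from $\theta_0=\arccos u$, for which (\ref{NBC}) gives
\begin{equation}
\mathcal V-\tfrac12\theta_0'^2+(d-1)\cos\theta_0
=\frac{\dot\varphi^2\,(1-h)}{2(1-u^2)} .
\end{equation}
The right side is positive on $(0,\varphi_m)$, and $\theta_0'$ vanishes at both ends. Define $\theta$ by subtracting from $\theta_0$ a small smooth step that rises within $[\varphi_m/3,2\varphi_m/3]$. The inequality stays strict on that interval. Beyond it, $\theta'$ is unchanged and $\cos\theta$ has increased, so the inequality is now strict at $\varphi_m$ as well.

Extend $\theta$ by constants outside $[0,\varphi_m]$. Extend $\mathcal V$ smoothly, keeping $\mathcal V>0$ for $\varphi<0$ and $\mathcal V>-(d-1)\cos\theta(\varphi_m)$ for $\varphi>\varphi_m$. Then (\ref{super}) holds with $0<\theta\le\pi/2$ and $\theta=\pi/2+O(\varphi^2)$. In particular, $\mathcal V>-(d-1)$.

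Finally, we show that (\ref{super}) excludes a bounce. By this we mean an $O(d)$-symmetric brane in Euclidean AdS with metric $d\tau^2+r^2d\Omega_{d-1}^2$, on which $r$ increases from $0$ to $\infty$. The scalar has $\varphi(0)\ne0$, $\dot\varphi(0)=0$ and the source-free falloff $\varphi,\dot\varphi=O(e^{-d\tau})$. Let $-u$ now denote the principal curvature along the sphere. The Gauss, Codazzi and Neumann equations give the second relation in (\ref{NBC}), together with
\begin{equation}\label{bounce}
\dot r^2=1+r^2(1-u^2),\qquad \dot u=-\frac{\dot r}{r}\,\dot\varphi^2 .
\end{equation}
At the center, $u<\cos\theta$ by (\ref{super}), and from there $u$ decreases to zero. We may therefore write $u=\cos\alpha$ with $0<\alpha\le\pi/2$, and $\alpha>\theta$ at $\tau=0$. Equation (\ref{bounce}) implies $\dot\alpha\ge\dot\varphi^2$. As long as $\alpha>\theta$,
\begin{align}
\dot\alpha-\dot\theta&\ge\tfrac12\big(\dot\varphi^2-\theta'^2\big)
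\ge(d-1)(\cos\alpha-\cos\theta)\nonumber\\
&\ge-(d-1)(\alpha-\theta).
\end{align}
Hence $\alpha-\theta\ge Ce^{-(d-1)\tau}$ for all $\tau$, with $C>0$. The falloff of $\varphi$, however, makes both $\alpha$ and $\theta$ equal to $\pi/2+O(e^{-2d\tau})$. This is a contradiction, so no such bounce exists.

\end{document}
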